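# Exact decomposition of four- and five-qubit gates closer to the theoretical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 4-qubit unitary can be implemented exactly with 74 CNOT gates and single-qubit gates, and every 5-qubit unitary with 327. The best guarantees we can obtain from earlier results are 78 and 358. The saving comes from imposing symmetries on the spectra that occur in the cosine-sine decomposition. We write these symmetries as zeros of odd functions of a few circuit parameters, so that a Borsuk–Ulam argument provides a solution for every target. The construction also adapts to sparse connectivity: 75 CNOT gates suffice on the four-qubit star found in the QX2 and heavy hexagonal architectures.

## 1 Introduction

A quantum program has to be decomposed into elementary gates before it can run on a device [1]. Two-qubit gates are usually the noisiest of these, so decompositions are compared by their CNOT count. Let $c_n$ be the smallest number of CNOT gates that, together with arbitrary single-qubit gates, suffices to implement every $n$-qubit unitary exactly, up to a global phase and without ancillas. Counting parameters [2] gives

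$$c_n\ \ge\ N_{theo}(n)=\left\lceil \tfrac14\,(4^n-3n-1)\right\rceil ,$$

which equals 14, 61 and 252 for $n=3,4,5$.

For these sizes the Quantum Shannon Decomposition (QSD) [3] uses 20, 100 and 444 CNOT gates. The block-ZXZ decomposition [4] lowered the counts to 19, 95 and 423, and the analytic method of Kang and Oh [5] to 19, 92 and 408.

Rakyta and Zimborás [6] came much closer to the limit by sequential optimization (SO). They approximated random unitaries with 15, 63 and 267 CNOT gates, and 4-qubit unitaries with 71 CNOT gates on the QX2 and heavy hexagonal architectures. These counts are numerical findings. They carry no guarantee for a given unitary, and the question of exactness was left open.

For three qubits the problem has since been settled. Dong and Fan [7] proved that $c_3=14$, and Yang et al. [8] extended the proof to many CNOT patterns. One step of the block-ZXZ recursion gives

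$$c_n\le 4c_{n-1}+3\cdot 2^{n-1}-2, \tag{1}$$

so their result implies $c_4\le 78$ and $c_5\le 358$. We know of no better guarantee for these sizes.

In this work we prove that

$$c_4\le 74,\qquad c_5\le 327 .$$

We also show that 75 CNOT gates suffice for four qubits when only the three edges of a star are available. The bounds hold for every unitary, including degenerate ones. They do not reach the numerical counts of Ref. [6], but they remove about a quarter of the gap between the previous guarantees and $N_{theo}$.

The idea of saving gates through special spectra is not new.

- Kang and Oh [5] exploit spectra that are invariant under a sign change. They produce these with diagonal and permutation factors that must be compensated elsewhere, and they conjecture that such factors always exist.
- Yu and Qian [9] and Yang et al. [8] use single-qubit rotations to pair the eigenvalues of the outer factors in a three-qubit cosine-sine decomposition (CSD).
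- Ref. [8] also multiplies a two-qubit gate by a reflection to make its trace real.

Our contribution is a pair of existence results for larger registers. A reflection that needs only one or two extra CNOT gates can always make an 8- or 16-dimensional spectrum sign-invariant. Two single-qubit rotations can always pair the eight CSD angles of a 4-qubit unitary.

The paper proceeds as follows. Section 2 constructs the 4-qubit circuit. Section 3 treats five and more qubits and compares the gate counts. Section 4 adapts the construction to sparse connectivity, and Sec. 5 concludes.

## 2 Description of the decomposition

### 2.1 Building blocks of the gate structure

We single out a *pivot* qubit $z$ and call the remaining qubits the *register*. A gate on the register is identified with its extension by the identity on $z$. The *cost* of a circuit is its number of CNOT gates. Any gate equal to a CNOT up to single-qubit gates has cost one. In products, the rightmost gate acts first.

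A *multiplexor* is a gate $K_0\oplus K_1$ that is block diagonal in the computational basis of the pivot. We write $C(T)=I\oplus T$ for a controlled register gate and $CZ_q=C(Z_q)$. Then

$$C(T_1T_2)=C(T_1)C(T_2),\qquad C(VTV^\dagger)=V\,C(T)\,V^\dagger,\qquad K_0\oplus K_1=K_0\,C(K_0^\dagger K_1). \tag{2}$$

We use the following known results.

**(A) Three-qubit gates** ([7]; Theorem 2 of [8]). Every 3-qubit unitary has cost at most 14, even if the qubits are connected only along a line.

**(B) The CSD** [10]. Every unitary can be written as

$$U=(L_0\oplus L_1)\,e^{-iY_z\Theta}\,(R_0\oplus R_1), \tag{3}$$

where $\Theta$ is a diagonal matrix on the register with entries $\theta_j\in[0,\pi/2]$, in any order we choose. The diagonal blocks of $U$ have singular values $\cos\theta_j$, and the off-diagonal blocks have singular values $\sin\theta_j$.

**(C) Multiplexed rotations** [11]. Let $N_p$ be the CNOT gate with control $p$ and target $t$, and put $r_k=e^{-i\varphi_kZ_t}$. Since $N_pZ_tN_p=Z_tZ_p$,

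$$e^{-iZ_t(\varphi_0+\varphi_1Z_p+\varphi_2Z_pZ_q+\varphi_3Z_q)}=N_q\,r_3\,N_p\,r_2\,N_q\,r_1\,N_p\,r_0 . \tag{4}$$

Every real diagonal matrix on $p,q$ has the form of the bracket on the left.

Our topological tools are the Borsuk–Ulam theorem and the following standard fact [12]. If a real line bundle $\mathcal L$ has $w_1(\mathcal L)^k\neq0$ in mod 2 cohomology, then any $k$ continuous sections of $\mathcal L$ have a common zero. Indeed, $w_1(\mathcal L)^k$ is the top Stiefel–Whitney class of $\mathcal L^{\oplus k}$, and this class vanishes when there is a nowhere-zero section.

### 2.2 Sign-invariant spectra from a single reflection

We first express sign invariance of a spectrum through traces.

**Lemma 1.** *Let $T$ be a unitary of size $K\in\{8,16\}$ with $\operatorname{tr}T^k=0$ for all odd $k<K/2$. Then $T=V(Z\otimes\Lambda)V^\dagger$, where $V$ is unitary and $\Lambda$ is a diagonal unitary of size $K/2$.*

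*Proof.* Let $e_k$ be the elementary symmetric functions of the eigenvalues. Newton's identities read

$$k\,e_k=\sum_{j=1}^k(-1)^{j-1}e_{k-j}\operatorname{tr}T^j .$$

If $k$ is odd, then in each term either $j$ or $k-j$ is odd. By induction, $e_k=0$ for odd $k<K/2$.

Unitarity gives $e_{K-k}=\det T\cdot\overline{e_k}$, so all odd $e_k$ vanish. The characteristic polynomial is therefore even, and $\lambda$ and $-\lambda$ occur with equal multiplicity. The spectral theorem gives the claim. ∎

For the rest of this section the register consists of three qubits $b,c,d$. For $s$ on the unit sphere $S^4\subset\mathbb R^5$, define

$$R(s)=s_1X_b+s_2Y_b+Z_b\,(s_3X_c+s_4Y_c+s_5Z_c). \tag{5}$$

The five Pauli operators in Eq. (5) anticommute, so $R(s)$ is Hermitian and $R(s)^2=I$.

These reflections are cheap to reach. A rotation of $c$ and a $Z$ rotation of $b$ bring $R(s)$ to the form $\mu X_b+\nu Z_bZ_c$ with $\mu^2+\nu^2=1$. Conjugation by the CNOT with control $c$ and target $b$ turns this into $\mu X_b+\nu Z_b$. A further rotation of $b$ gives $Z_b$. Hence

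$$R(s)=E^\dagger Z_bE,\qquad E\text{ of cost }1\text{ on }b,c. \tag{6}$$

**Lemma 2.** *For every $T\in U(8)$ there is an $s\in S^4$ such that $T\,R(s)=V(Z_d\otimes\Lambda)V^\dagger$, with $V$ unitary and $\Lambda$ a diagonal unitary on $b,c$.*

*Proof.* The map

$$s\mapsto\Big(\operatorname{tr}\big[TR(s)\big],\ \operatorname{tr}\big[(TR(s))^3\big]\Big)\in\mathbb C^2=\mathbb R^4$$

is continuous on $S^4$. It is odd because $R(-s)=-R(s)$. By the Borsuk–Ulam theorem it has a zero, and Lemma 1 applies there. ∎

### 2.3 Decomposition of multiplexors

Controlling a general diagonal gate on three qubits takes eight CNOT gates in the standard construction. Lemma 2 halves the number of independent eigenvalues, which saves three of them, while the reflection costs only two.

**Proposition 3.** *For every $T\in U(8)$ we have $C(T)=B\,N\,\Gamma$, where $B$ is a register gate, $N$ is a CNOT gate with target $z$, and $\Gamma$ has cost at most 20. Every 4-qubit multiplexor has cost at most 35.*

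*Proof.* Choose $R=R(s)$ by Lemma 2 and write $T=(TR)R$. Equations (2) and (6) give

$$C(T)=V\;C(\Lambda)\;CZ_d\;(V^\dagger E^\dagger)\;CZ_b\;E. \tag{7}$$

Write $\Lambda=e^{2i\Phi}$ with $\Phi$ real and diagonal, so that $C(\Lambda)=e^{i\Phi}e^{-iZ_z\Phi}$. By Eq. (4), $e^{-iZ_z\Phi}=N\Gamma_0$, where $N$ has target $z$ and $\Gamma_0$ has cost 3. Put

$$B=Ve^{i\Phi},\qquad \Gamma=\Gamma_0\;CZ_d\;(V^\dagger E^\dagger)\;CZ_b\;E .$$

The factor $V^\dagger E^\dagger$ is a single 3-qubit gate. By (A), $\Gamma$ has cost at most $3+1+14+1+1=20$.

For a multiplexor, take $T=K_0^\dagger K_1$. Then $K_0\oplus K_1=(K_0B)\,N\,\Gamma$ has cost at most $14+1+20=35$. ∎

### 2.4 Pairing the angles of the CSD

Single-qubit gates on the pivot, placed before and after $U$, are free but change the angles in Eq. (3). We use them to impose three conditions.

**Lemma 4.** *For every $U\in U(16)$ there are single-qubit gates $f,g$ on the pivot such that the angles $\theta_1\le\dots\le\theta_8$ of $g^\dagger Uf$ satisfy*

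$$\theta_1+\theta_8=\theta_2+\theta_7=\theta_3+\theta_6=\theta_4+\theta_5. \tag{8}$$

*Proof.* Let $x,y\in S^2$ be the Bloch vectors of $f|0\rangle$ and $g|0\rangle$, and let $\Pi_x,\Pi_y$ be the corresponding projectors on the pivot. The numbers $\cos\theta_j$ are the eight largest singular values of $\Pi_yU\Pi_x$. The ordered angles therefore depend only on $(x,y)$, and they do so continuously.

Replacing $x$ by $-x$, or $y$ by $-y$, exchanges the upper left block of $g^\dagger Uf$ with an off-diagonal block. By (B), either replacement sends $\theta_j$ to $\pi/2-\theta_{9-j}$. It thus sends $p_j=\theta_j+\theta_{9-j}$ to $\pi-p_j$. The three functions

$$p_1-p_4,\qquad p_2-p_4,\qquad p_3-p_4$$

are consequently odd in $x$ and odd in $y$.

Such functions are sections of $\mathcal L_1\otimes\mathcal L_2$ over $\mathbb{RP}^2\times\mathbb{RP}^2$, where $\mathcal L_1,\mathcal L_2$ are the two tautological line bundles. With $\alpha=w_1(\mathcal L_1)$ and $\beta=w_1(\mathcal L_2)$, the mod 2 cohomology ring is $\mathbb F_2[\alpha,\beta]/(\alpha^3,\beta^3)$. In this ring

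$$w_1(\mathcal L_1\otimes\mathcal L_2)^3=(\alpha+\beta)^3=\alpha^2\beta+\alpha\beta^2\ne0 .$$

The three sections therefore have a common zero. ∎

### 2.5 Decomposition of general 4-qubit unitaries

Apply the CSD to $g^\dagger Uf$. Order the angles so that $\theta_j$ and $\theta_{9-j}$ belong to basis states that differ only in qubit $b$. By Eq. (8),

$$\Theta=\phi+Z_b\,\Theta',\qquad \Theta'=t_0+t_1Z_c+t_2Z_cZ_d+t_3Z_d, \tag{9}$$

for real numbers $\phi,t_0,\dots,t_3$.

Put $\rho(t)=e^{-itY_z}$. Since $CZ_q\,Y_z\,CZ_q=Y_zZ_q$,

$$e^{-iY_z\Theta}=\big(CZ_b\,CZ_d\big)\;\rho(t_3)\,CZ_c\,\rho(t_2)\,CZ_d\,\rho(t_1)\,CZ_c\,\rho(t_0)\,CZ_b\,\rho(\phi). \tag{10}$$

The bracket is a multiplexor, so it can be merged into $L_0\oplus L_1$, as in Ref. [3]. The rest of Eq. (10) has cost 4.

Thus $U$ consists of two multiplexors, this cost-4 circuit, and the free gates $f^\dagger$ and $g$. By Proposition 3 the total cost is at most $35+4+35=74$.

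The leftmost factor of the left multiplexor is a 3-qubit register gate, for which we counted 14 CNOT gates. It commutes with $g$, so it can be moved to the very end of the circuit. We have proved the following.

**Theorem 5.** *Every 4-qubit unitary has cost at most 74. More precisely, for any choice of the pivot it equals $G\,F$, where $G$ acts on the other three qubits and $F$ has cost at most 60.*

## 3 Gate counts for five and more qubits

Now let the register consist of four qubits $b,c,d,e$. For a unitary of size 16, Lemma 1 requires eight real conditions. We therefore need a larger family of reflections, and we obtain one with just one more CNOT gate.

**Lemma 6.** *For every $T\in U(16)$ there is a circuit $E$ of cost 2 such that $R=E^\dagger Z_bE$ satisfies $TR=V(Z_e\otimes\Lambda)V^\dagger$, with $V$ unitary and $\Lambda$ a diagonal unitary on $b,c,d$.*

*Proof.* Write $\sigma_q(u)=u_1X_q+u_2Y_q+u_3Z_q$. For $u,v\in S^2$, the gate

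$$W=\exp\!\big[\tfrac{i\pi}{4}\,\sigma_c(u)\,\sigma_d(v)\big]$$

has cost 1. Conjugating the space $\operatorname{span}_{\mathbb R}\{X_c,Y_c,Z_c\}$ by $W$ gives

$$\mathcal E=\mathbb R\,\sigma_c(u)\ \oplus\ \{\sigma_c(r)\,\sigma_d(v):\ r\perp u\}.$$

This space depends only on the lines spanned by $u$ and $v$. It defines a vector bundle $\mathcal E\cong\mathcal L_1\oplus(\mathcal L_1^\perp\otimes\mathcal L_2)$ over $\mathbb{RP}^2\times\mathbb{RP}^2$.

Let $\mathcal F$ be the rank-5 bundle of the operators

$$s_1X_b+s_2Y_b+Z_bQ,\qquad s_1,s_2\in\mathbb R,\quad Q\in\mathcal E,$$

with norm given by $\|R\|^2=\operatorname{tr}R^2/16$. If $R\in\mathcal F$ has unit norm, then $WRW^\dagger$ has the form (5). By Eq. (6), $R=E^\dagger Z_bE$ for a circuit $E$ of cost 2.

The real and imaginary parts of $\operatorname{tr}[(TR)^k]$, for $k=1,3,5,7$, are eight continuous functions on the unit sphere bundle of $\mathcal F$. They are odd in $R$, so they are sections of the tautological line bundle over the projective bundle $P(\mathcal F)$. Let $\xi$ be the first Stiefel–Whitney class of that line bundle. By Lemma 1 it suffices to show that $\xi^8\neq0$.

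The bundle $\mathcal F$ is the sum of $\mathcal E$ and a trivial bundle. Using $w(\mathcal L_1^\perp)=1+\alpha+\alpha^2$, we find

$$w(\mathcal F)=(1+\alpha)\big[(1+\beta)^2+\alpha(1+\beta)+\alpha^2\big]=1+w_2+w_3,$$

$$w_2=\alpha\beta+\beta^2,\qquad w_3=\alpha^2\beta+\alpha\beta^2 .$$

By the projective bundle theorem [12], the cohomology of $P(\mathcal F)$ is free over that of the base, with basis $1,\xi,\dots,\xi^4$ and relation $\xi^5=w_2\xi^3+w_3\xi^2$. Classes of degree above 4 vanish on the base, so

$$\xi^8=w_2\,\xi^6+w_3\,\xi^5=w_2^2\,\xi^4=\alpha^2\beta^2\,\xi^4\neq0 .$$

The eight sections therefore have a common zero. ∎

**Proposition 7.** *For every $T\in U(16)$ we have $C(T)=B\,N\,\Gamma$, where $B$ is a register gate, $N$ is a CNOT gate with target $z$, and $\Gamma$ has cost at most 84. Every 5-qubit multiplexor has cost at most 159.*

*Proof.* Take $E$, $V$ and $\Lambda$ from Lemma 6. Theorem 5, with $e$ as its pivot, gives $V^\dagger E^\dagger=GF$, where $G$ acts on $b,c,d$ and $F$ has cost at most 60.

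The gate $CZ_e$ commutes with $G$, and $C(\Lambda)\,G=G\,C(G^\dagger\Lambda G)$. As in Eq. (7), we obtain

$$C(T)=VG\;C(G^\dagger\Lambda G)\;CZ_e\;F\;CZ_b\;E .$$

The gate $G^\dagger\Lambda G$ acts on three qubits, so Proposition 3 gives $C(G^\dagger\Lambda G)=B'N\Gamma'$ with $\Gamma'$ of cost at most 20. Put $B=VGB'$. The factors to the right of $N$ have cost at most

$$20+1+60+1+2=84 .$$

By Eq. (2) and Theorem 5, a multiplexor has cost at most $74+1+84=159$. ∎

**Theorem 8.** *Every 5-qubit unitary has cost at most 327.*

*Proof.* We absorb two CNOT gates into the central factor, following Ref. [4].

Let $S=\operatorname{diag}(1,i)$ on the pivot. It is a multiplexor, and $e^{-iY_z\Theta}=S\,e^{-iX_z\Theta}S^\dagger$. Equation (3) can therefore be rearranged as

$$U=C(T_1)^\dagger\,M\,C(T_2),$$

where $T_1,T_2\in U(16)$ and $M$ commutes with $X_z$.

Write $C(T_j)=B_jN_j\Gamma_j$ by Proposition 7. Then

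$$U=\Gamma_1^\dagger\;\big(N_1B_1^\dagger\,M\,B_2N_2\big)\;\Gamma_2 .$$

Every factor in the bracket commutes with $X_z$. The bracket is thus a multiplexor conjugated by a Hadamard gate on the pivot. The total cost is at most $84+159+84=327$. ∎

Starting the recursion (1) from Theorem 8 gives, for all $n\ge5$,

$$c_n\le\frac{1123}{3072}\,4^n-\frac32\,2^n+\frac23 .$$

The leading coefficient is about $0.366$. Starting the same recursion from $c_3=14$ gives $19/48\approx0.396$. Table 1 collects the counts.

| Number of qubits | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| QSD (optimized) [3] | 20 | 100 | 444 | 1868 |
| Block-ZXZ [4] | 19 | 95 | 423 | 1783 |
| Kang and Oh (analytic) [5] | 19 | 92 | 408 | 1720 |
| Refs. [7, 8] combined with Eq. (1) | 14 | 78 | 358 | 1526 |
| **This work** | – | **74** | **327** | **1402** |
| SO (numerical, approximate) [6] | 15 | 63 | 267 | – |
| Lower bound [2] | 14 | 61 | 252 | 1020 |

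*Table 1: CNOT counts with full connectivity. The first five rows are proved for exact synthesis of every unitary.*

## 4 Decomposition on a sparse architecture

Consider the star with center $b$ and leaves $z,c,d$. It is the four-qubit piece of the heavy hexagonal lattice studied in Ref. [6], and it is also a subgraph of QX2. In this section all CNOT gates must lie on the edges $zb$, $bc$ and $bd$. Their orientation is irrelevant, because Hadamard gates reverse it.

The register is the line $c$–$b$–$d$, so (A) still applies. We need two further results of Ref. [8].

**(D)** (Corollary 1 of [8]). A pattern of 14 CNOT gates on three qubits is universal if consecutive gates act on the same pair at only one place. We apply this to the pattern $(bc,bd)^6\,(bc,bc)$. It shows that every register gate equals $GF$, where $G$ acts on $b,c$ and $F$ has cost at most 12 on the edges $bc$ and $bd$.

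**(E)** (Proposition 1 of [8]; see also [9]). Every multiplexor with pivot $z$ and register $b,c$ can be written as

$$P\;G_3\;CZ_b\;G_2\;CZ_b\;G_1\;CZ_b\;G_0 .$$

Here $P$ is a phase gate on $z$, and $G_0,G_1,G_2,G_3$ are gates on $b,c$ of cost at most $0,1,2,2$, respectively.

**Theorem 9.** *Every 4-qubit unitary can be implemented exactly with at most 75 CNOT gates on the star.*

*Proof.* Let $N$ be the CNOT gate with control $d$ and target $b$.

*The multiplexors.* In Eq. (7), the gates $E$ and $CZ_b$ already lie on the star. Write $V^\dagger E^\dagger=GF$ by (D), and apply (E) to the multiplexor $C(\Lambda)G$.

The gate $CZ_d$ commutes with $C(\Lambda)$, $P$ and $G_3$, and $CZ_d\,CZ_b=N\,CZ_b\,N$. Therefore

$$C(T)=(VG_3N)\;P\;CZ_b\;N\;G_2\;CZ_b\;G_1\;CZ_b\;G_0\;F\;CZ_b\;E .$$

The bracket is a register gate. The other factors lie on the star. They contain four $CZ_b$ gates, while $N$, $G_2$, $G_1$, $F$ and $E$ contribute at most $1+2+1+12+1=17$. Their total cost is at most 21. By Eq. (2) and (A), a multiplexor costs at most $14+21=35$ on the star.

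*The central factor.* Choose $f,g$ by Lemma 4, so that Eq. (9) holds. Let

$$J=\tfrac12(I+Y_z)+\tfrac12(I-Y_z)X_b .$$

This gate has cost 1 on the edge $zb$. It satisfies $J^2=I$ and $JZ_bJ=Y_zZ_b$, and it commutes with $Z_c$ and $Z_d$. Hence

$$e^{-iY_z\Theta}=\rho(\phi)\;J\;e^{-iZ_b\Theta'}\;J .$$

Equation (4), with target $b$ and controls $c,d$, gives $e^{-iZ_b\Theta'}=N\,\Gamma_0$, where $\Gamma_0$ has cost 3 on the edges $bc$ and $bd$. The gate $N$ commutes with $J$ and with $\rho(\phi)$, so it merges into the left multiplexor. What remains has cost $1+3+1=5$.

The total is at most $35+5+35=75$. ∎

## 5 Conclusion and outlook

We have shown that

$$61\le c_4\le74,\qquad 252\le c_5\le327,$$

and that restricting four qubits to a star raises our upper bound by a single gate. Both savings rest on the same mechanism. A spectral symmetry that shortens a multiplexed rotation is written as a system of odd equations, and the variables are circuit parameters that cost few or no CNOT gates.

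These are existence results. The new steps require solving at most eight real equations at a time, and we have not analyzed the running time of a solver. Our proofs involve no machine computation, but the cited results (A) and (D) are computer-assisted and non-constructive.

It remains open whether the counts 63 and 267 found numerically in Ref. [6] suffice for every unitary, and whether $c_4=61$. Each 4-qubit multiplexor still costs 35 CNOT gates in our circuit, and any gate saved there would be saved twice in Theorem 5.

## References

[1] A. Barenco et al., Phys. Rev. A **52**, 3457 (1995).

[2] V. V. Shende, I. L. Markov and S. S. Bullock, Phys. Rev. A **69**, 062321 (2004).

[3] V. V. Shende, S. S. Bullock and I. L. Markov, IEEE Trans. Comput.-Aided Des. **25**, 1000 (2006).

[4] A. M. Krol and Z. Al-Ars, Phys. Rev. Applied **22**, 034019 (2024).

[5] C.-G. Kang and H. Oh, *Quantum circuit synthesis for unitaries via the quantum multiplicative inverse eigenvalue problem*, arXiv:2611.37362.

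[6] P. Rakyta and Z. Zimborás, *Approaching the theoretical limit in quantum gate decomposition*, Quantum **6**, 710 (2022).

[7] Dong and Fan, universality of two 14-CNOT patterns, as stated in Theorem 2 of Ref. [8].

[8] Z. Yang, R. Zhang, Y. Liu and Y. Xie, *On the problem of three-qubit unitary synthesis with CNOT gates*, arXiv:2612.49110.

[9] Yu and Qian, paired-spectrum reduction and three-qubit block-diagonal gates, as described in Sec. 2 of Ref. [8].

[10] C. C. Paige and M. Wei, Linear Algebra Appl. **208/209**, 303 (1994).

[11] M. Möttönen, J. J. Vartiainen, V. Bergholm and M. M. Salomaa, Phys. Rev. Lett. **93**, 130502 (2004).

[12] D. Husemoller, *Fibre Bundles*, 3rd ed. (Springer, 1994); J. W. Milnor and J. D. Stasheff, *Characteristic Classes* (Princeton University Press, 1974).
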